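\documentclass[10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Determining hypersurface singularities from their polars in any dimension}
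\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular points of a germ of plane curve can be constructed from the base points of its polars. We extend this to reduced hypersurface germs of any dimension, with arbitrary singular locus. From the base ideal of the polars we construct the log canonical modification of the germ, together with the values of the germ along its exceptional divisors. For curves, these are the rupture points and their values. We also prove that the invariant quotient of each of these divisors over the origin is a polar invariant. Two examples show that, already for surfaces, the base points do not determine the infinitely near singular points, and their combinatorial type does not determine the topological type.

2020 \emph{Mathematics Subject Classification:} 32S25, 32S15, 14B05, 14E30.
\end{abstract}

\maketitle

\section{Introduction}

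How much of a singularity can be read from its polars? For a reduced singular germ of plane curve $\xi$, Casas-Alvero proved that the weighted cluster of base points of the polars determines the weighted cluster $\mathcal{S}(\xi)$ of infinitely near singular points \cite[Theorem 8.6.4]{Cas}. Alberich-Carrami\~nana and Gonz\'alez-Alonso \cite{AG} made this constructive. Their algorithm first locates the rupture points of $\xi$ and then computes the values of $\xi$. The conclusion is finer than a statement about topological types, because it identifies the actual points to be blown up. Both proofs use the two-dimensional theory of polar curves, notably the relation between polar invariants and rupture points found by Merle \cite{Mer} and by L\^e, Michel and Weber \cite{LMW}.

Here we consider the same question for a reduced hypersurface germ $\xi:f=0$ at the origin $O$ of $X=\C^n$. The weighted cluster of base points becomes the integral closure $\overline{\bJ}$ of the jacobian ideal, and there are two problems to solve. The first one is to decide what should be recovered. The infinitely near singular points are not the right object: for $n=3$ they can move while $\overline{\bJ}$ stays fixed (Example \ref{ex-move}). Nor is there a minimal embedded resolution in general. There is, however, a canonical partial resolution, the \emph{log canonical modification} of the pair $(X,\xi)$. For a plane curve other than a node, it extracts the vertices of valency at least three of the resolution graph, and these, with their values, are equivalent to $\mathcal{S}(\xi)$ (Lemma \ref{lem-plane}). We therefore call its exceptional divisors the \emph{rupture divisors} of $\xi$.

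The second problem is to construct the rupture divisors and their values from $\overline{\bJ}$. The purpose of this paper is to solve it for every $n$, with no hypothesis on the singular locus (Theorem \ref{thm-main} and Algorithm \ref{alg}). In particular, two germs whose polars have the same base ideal have the very same log canonical modification. We also extend to all dimensions two identities on which the algorithm of \cite{AG} is based. At a rupture divisor $v$ over $O$, the value of $\xi$ is given by a closed formula in terms of $\overline{\bJ}$ and $v$, and the invariant quotient is one of the polar invariants. For $n=2$ we obtain a new construction of $\mathcal{S}(\xi)$.

The result has two limits. First, the algorithm of \cite{AG} needs only the combinatorial type of the cluster of base points, whereas ours uses the ideal itself. This is unavoidable if the pair is to be recovered, since for $n=3$ similar clusters may come from germs with different links (Example \ref{ex-similar}). Second, if $(X,\xi)$ is log canonical then the modification is the identity, and the theorem only says that $\overline{\bJ}$ detects this. We do not know whether all germs with a given base ideal have a common \emph{smooth} embedded resolution.

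The earlier results in higher dimension that we know of concern topological types or numerical invariants. For isolated singularities, Teissier's theory \cite{Tei} shows that $\overline{\bJ}$ determines the polar invariants and the topological type (see also \cite{Par}). By Varchenko's theorem on $\mu$-constant families \cite{Var}, it then determines the log canonical threshold too. Kim \cite{Kim} and Musta\c{t}\u{a} \cite{Mus} compare the invariants of $f$ with the threshold of $\fm\bJ$, where $\fm$ is the maximal ideal. Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CKM} compare them with those of $(f)+\bJ^2$, an ideal which presupposes knowledge of $\xi$.

Our construction uses the primitive ideal of $\overline{\bJ}$ in the sense of Pellikaan \cite{Pel}. The proof rests on a mean value inequality for pluricanonical forms. We derive it from the cyclic cover construction of Viehweg and Zuo \cite{VZ}, combined with an Ahlfors--Schwarz argument for iterated Kodaira--Spencer maps of the kind used by To and Yeung \cite{TY} and by Deng \cite{Deng}. It leads to Theorem \ref{thm-arc}, a higher dimensional analogue of one half of Maugendre's theorem on jacobian quotients \cite{Mau}.

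The paper is organized in three further sections. Section \ref{s-prel} collects the background and states the main theorem. Section \ref{s-mass} contains the analytic part: the mean value inequality and its consequence for jacobian curves. In Section \ref{s-rec} we prove the main theorem, write down the algorithm and give the examples.

\section{Preliminaries and translation of the problem to thresholds}\label{s-prel}

Throughout, $X$ is a small neighbourhood of $O\in\C^n$ with $n\ge2$, shrunk whenever necessary. Its local ring at $O$ is $(\cO,\fm)$, and $\partial_i=\partial/\partial x_i$. The germ $\xi:f=0$ is reduced and singular at $O$. For the standard facts on log resolutions, multiplier ideals and integral closure we refer to \cite[Chapter 9]{Laz}.

\subsection{Divisors and thresholds.}

A \emph{divisor} will mean a prime divisor $E_w$ on a smooth modification of $X$ whose image contains $O$. We identify it with its valuation $w$. It \emph{lies over} $O$ if $w(\fm)>0$. Its log discrepancy $A(w)$ is one plus the order along $E_w$ of the jacobian determinant of the modification.

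A \emph{weight} is a symbol $\varphi=h^{1/m}$, with $0\ne h\in\cO$ and $m\ge1$ an integer. We put $w(\varphi)=w(h)/m$ and $|\varphi|=|h|^{1/m}$. The \emph{threshold} of a nonzero ideal $\fa\subset\fm$ with weight $\varphi$ is
\[
\lambda_\varphi(\fa)=\inf_{w(\fa)>0}\frac{A(w)+w(\varphi)}{w(\fa)} .
\]
A divisor attaining the infimum \emph{computes} the threshold. There is such a divisor on any log resolution of $\fa\cdot(h)$. The infimum does not change if only divisors over $O$ are allowed. Indeed, let $w$ compute it on a log resolution. At a point of $E_w$ over $O$, take adapted coordinates, the first of which defines $E_w$. The quotients of the monomial valuations with weights $(k,1,\dots,1)$ tend to that of $w$ as $k\to\infty$.

We shall use two consequences of the change of variables formula. For nonzero $F,G\in\cO$, the function $|\varphi|^2|F|^{-2\alpha}|G|^{-2\beta}$ is integrable near $O$ if
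\begin{equation}\label{eq-int}
A(w)+w(\varphi)>\alpha\, w(F)+\beta\, w(G)
\end{equation}
for all components $w$ of the normal crossing divisor of a log resolution of $FGh$. Next, let $v$ lie over $O$, and take a small coordinate polydisc at a general point of $E_v$, in which $E_v$ has equation $e=0$. For fixed $0<c_1<c_2$, let $\Omega_\eps\subset X$ be the image of $\{c_1\eps\le|e|\le c_2\eps\}$. As $\eps\to0$,
\begin{equation}\label{eq-vol}
\int_{\Omega_\eps}|\varphi|^2\asymp\eps^{2(A(v)+v(\varphi))},\qquad |g|\asymp\eps^{v(g)}\ \text{ on }\Omega_\eps ,
\end{equation}
where $g$ runs over any finite set of nonzero germs fixed in advance.

\subsection{The log canonical modification.}

The \emph{log canonical modification} of $(X,\xi)$ is a projective bimeromorphic morphism $\pi:Y\to X$, with $Y$ normal, such that $(Y,E+\tilde\xi)$ is log canonical and $K_Y+E+\tilde\xi$ is $\pi$-ample. Here $E$ is the reduced exceptional divisor and $\tilde\xi$ is the strict transform. For algebraic germs, in particular for isolated singularities, it exists by Odaka and Xu \cite{OX}. For an arbitrary analytic germ, \cite[Theorem 1.8]{Fuj} gives a projective modification on which the corresponding pair is divisorial log terminal and its log canonical divisor is semiample over $X$. Then $Y$ is the ample model of that divisor.

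\begin{df}
The \emph{rupture divisors} of $\xi$ are the components of $E$. The \emph{value} of $\xi$ at a divisor $v$ is $v(f)$. If $v$ lies over $O$, its \emph{invariant quotient} is $v(f)/v(\fm)$.
\end{df}

We have $K_Y+E+\tilde\xi=\pi^*(K_X+\xi)-B$, where $B=\sum_v(v(f)-A(v))E_v$ and $v$ runs over the rupture divisors. Thus $-B$ is $\mathbb{Q}$-Cartier and $\pi$-ample. The log discrepancy of any divisor $w$ with respect to $(Y,E+\tilde\xi)$ is
\begin{equation}\label{eq-AY}
A_Y(w)=A(w)-w(f)+w(B)\ge0 .
\end{equation}
For a nonzero ideal $\fa\subset\fm$ and $m\ge0$, set
\[
\cR_m(\fa)=\{h\in\cO:\ w(h)\ge m\,(w(\fa)-A(w))\text{ for every divisor }w\}.
\]
For $m\ge1$, a nonzero $h$ lies in $\cR_m(\fa)$ if and only if $\lambda_{h^{1/m}}(\fa)\ge1$. By \eqref{eq-AY}, $\cR_m(f)$ is the stalk of $\pi_*\cO_Y(-mB)$ at $O$. Hence
\begin{equation}\label{eq-proj}
Y=\Proj\bigoplus_{m\ge0}\cR_m(f).
\end{equation}

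Each rupture divisor can be singled out by a threshold.

\begin{lem}\label{lem-peak}
For every rupture divisor $v$ there is a weight $\varphi$ such that $\lambda_\varphi(f)<1$ and $v$ is the only divisor computing $\lambda_\varphi(f)$.
\end{lem}

\begin{proof}
Let $T\subset Y$ be the union of $\tilde\xi$, the components of $E$ other than $E_v$, and the singular loci of $Y$ and $E_v$. Let $\mathcal{I}$ be its ideal sheaf. For $m$ large and divisible, the fractional ideal $f^{-1}\mathcal{I}\cdot\cO_Y(-mB)$ is generated by its sections near $\pi^{-1}(O)$. These sections have no poles along divisors of $X$, so they belong to $\cO$. Since $v(\mathcal{I})=0$, one of them, $h$, has $v(h)=m\,v(B)-v(f)$. For every $w$ we have $w(h)\ge m\,w(B)-w(f)+w(\mathcal{I})$. With $\varphi=h^{1/m}$ this reads
\[
A(w)+w(\varphi)-\Big(1-\frac1m\Big)w(f)\ \ge\ A_Y(w)+\frac{w(\mathcal{I})}{m}\ \ge\ 0,
\]
and the left side vanishes for $w=v$. Conversely, if it vanishes, then $A_Y(w)=0$ and the centre of $w$ is not contained in $T$. Outside $T$ the pair consists of a manifold and the smooth divisor $E_v$, so $w=v$.
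\end{proof}

The next lemma records the classical description of $Y$ for curves.

\begin{lem}\label{lem-plane}
Let $n=2$ and suppose $\xi$ is not a node. The rupture divisors are the exceptional curves of the minimal embedded resolution which meet the rest of the total transform in at least three points. Together with their values, they determine the weighted cluster $\mathcal{S}(\xi)$.
\end{lem}

\begin{proof}
The curves of the maximal points of $\mathcal{S}(\xi)$ have valency at least three, counting the branches of $\xi$ as arrows. So the exceptional curves of valency at most two form chains with self-intersections $\le-2$. Contracting these chains gives a pair which is locally toric, hence log canonical. Its log canonical divisor has degree $-2+\sum_i(1-1/d_i)$ on a remaining exceptional curve. There is one term for each incident edge or arrow: $d_i\ge2$ is the determinant of the chain if the edge starts a dead end without arrow, and $d_i=\infty$ otherwise. At least one $d_i$ is infinite, and the finite ones are pairwise coprime because the intersection matrix is unimodular. So the degree is positive, and the contraction is $Y$.

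The set $\mathcal{S}(\xi)$ now consists of the points equal to or preceding those of the rupture divisors. To find the values on a chain, use that the total transform has intersection zero with every exceptional curve. A chain joining two rupture divisors carries no arrow, so its values are determined. Any other chain carries at most one arrow, at its far end. The two possible solutions differ by $1/d$ on the curve next to the rupture divisor, where $d\ge2$ is the determinant of the chain. Only one of them is integral.
\end{proof}

\subsection{Polar germs and their base ideal.}

For $g\in\fm$ write $\bJ(g)=(\partial_1g,\dots,\partial_ng)$, and put $\bJ=\bJ(f)$. Differentiating along arcs shows that $g\in\overline{\fm\,\bJ(g)}$. Hence the integral closure $\overline{\bJ}=\overline{(f)+\bJ}$ depends only on $\xi$. We call it the \emph{base ideal of the polars}. For $n=2$, giving $\overline{\bJ}$ is the same as giving the weighted cluster of base points of the polars \cite[Chapter 8]{Cas}, and nodes are the case $\overline{\bJ}=\fm$.

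The Rees valuations of an ideal depend only on its integral closure. A divisor $d$ over $O$ is a Rees valuation of $(g_1,\dots,g_k)$ if and only if the rational map $[g_1:\dots:g_k]$ is generically finite on $E_d$. The Rees valuations of $\bJ$ over $O$ will be called \emph{dicritical divisors}, and the numbers $1+d(\bJ)/d(\fm)$, for $d$ dicritical, are the \emph{polar invariants} of $\xi$. The name is justified by the following result of Teissier.

\begin{pro}[\cite{Tei}]\label{pro-teissier}
Let $F\in\fm^2$ have an isolated critical point, and let $\ell$ be a general linear form. For each branch $\gamma$ of the polar curve $dF\wedge d\ell=0$ we have $\ord_\gamma\ell=\ord_\gamma\fm$, and there is a Rees valuation $d$ of $\bJ(F)$ such that
\[
\frac{\ord_\gamma\bJ(F)}{\ord_\gamma\fm}=\frac{d(\bJ(F))}{d(\fm)} .
\]
\end{pro}

\subsection{The problem and its solution.}

We want to obtain $Y$ and the values at the rupture divisors from $\overline{\bJ}$ alone. Consider the \emph{primitive ideal}
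\[
\bP=\{g\in\fm:\ \partial_1g,\dots,\partial_ng\in\overline{\bJ}\}.
\]
Each $g\in\bP$ lies in $\overline{\bJ}$, so $\bP$ is an ideal by the Leibniz rule. It contains $f$ and $\bJ^2$. For a divisor $v$ over $O$, let
\[
\delta(v)=\max\{v(g)-v(\partial_ig):\ g\in\cO,\ 1\le i\le n,\ \partial_ig\ne0\}.
\]
This integer depends only on $v$. It is finite because $\partial_i$ lifts to a meromorphic vector field near $E_v$, and $\delta(v)\ge v(x_1)\ge1$.

\begin{thm}\label{thm-main}
Let $\xi:f=0$ be a reduced singular hypersurface germ in $(\C^n,O)$, $n\ge2$, and let $\bP$ be the primitive ideal of the base ideal of its polars.
\begin{enumerate}
\item The log canonical modification of $(X,\xi)$ is $\Proj\bigoplus_{m\ge0}\cR_m(\bP)$.
\item Every rupture divisor $v$ satisfies $v(f)=v(\bP)$.
\item If a rupture divisor $v$ lies over $O$, then $v(f)=v(\bJ)+\delta(v)$, and there is a dicritical divisor $d$ such that
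\[
\frac{v(\bJ)+\delta(v)}{v(\fm)}=1+\frac{d(\bJ)}{d(\fm)} .
\]
\end{enumerate}
\end{thm}

By \eqref{eq-proj} and Lemma \ref{lem-peak}, the first two statements reduce to comparing the thresholds of $f$ and $\bP$. The idea is the following. Suppose $v$ computes a threshold of $f$ smaller than one, and $0<v(g)<v(f)$. Then the mass of a suitable pluricanonical form on the hypersurfaces $f+tg=s$ has a sharp peak as a function of $|t|$. This cannot happen in a smooth family, so $f+tg$ must have critical points other than $O$ tending to $O$ as $t\to0$. For $g\in\bP$ this is impossible. For $g$ linear, these critical points trace a branch of the polar curve.

\section{Tracking the mass of pluricanonical forms}\label{s-mass}

This section is independent of the base ideal. We first study smooth projective families, and then apply the result to pencils of hypersurfaces.

\subsection{A mean value inequality}

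The important point in the next statement is that the constant does not depend on the family.

\begin{pro}\label{pro-mean}
For each $r\ge1$ there is a constant $C_r$ with the following property. Let $p:\cX\to U$ be a smooth projective morphism onto an open subset of $\C$, with connected fibres $X_z$ of dimension $r$. Let $\sigma\in H^0(\cX,\omega_{\cX/U}^{\otimes m})$ and $u(z)=\int_{X_z}|\sigma|^{2/m}$. Then, for every closed disc $\Delta\subset U$ with centre $z_0$ and radius $\rho$,
\[
u(z_0)\le\frac{C_r}{\rho^2}\int_\Delta u .
\]
\end{pro}

\begin{proof}
We may assume that $U$ is a disc slightly larger than $\Delta$ and that $\sigma\neq0$. The function $u$ is continuous. Write $\omega=\omega_{\cX/U}$ and $L=\partial^2/\partial z\partial\bar z$.

\smallskip
\emph{Step 1: the cyclic cover.} This is the construction of \cite{VZ}. Let $\psi:\cZ\to\cX$ be a projective resolution of the cover $y^m=\sigma$ in the total space of $\omega$, and let $q=p\circ\psi$. After shrinking $U$ slightly, there is a finite set $\Sigma\subset U$ outside which $q$ is smooth and $\psi$ is generically finite of degree $m$ on the fibres. Put
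\[
\mathcal{F}_j=R^jp_*(\Omega^{r-j}_{\cX/U}\otimes\omega^{-1})\ \text{ on }U,\qquad
\mathcal{E}_j=R^jq_*\Omega^{r-j}_{\cZ/U}\ \text{ on }U\setminus\Sigma .
\]
The exact sequences
\[
0\to\Omega^{i-1}_{\cX/U}\xrightarrow{\,dz\wedge\,}\Omega^i_{\cX}\to\Omega^i_{\cX/U}\to0,
\]
tensored by $\omega^{-1}$, give connecting maps $\theta:\mathcal{F}_j\to\mathcal{F}_{j+1}$. The analogous sequences on $\cZ$, without the twist, give the Higgs field $\theta:\mathcal{E}_j\to\mathcal{E}_{j+1}$ of the variation of Hodge structure $R^rq_*\C$. Pulling back forms and multiplying by $y\in H^0(\cZ,\psi^*\omega)$ maps the former sequences to the latter. We get maps $\mathcal{F}_j\to\mathcal{E}_j$ which commute with $\theta$.

Now $\mathcal{F}_0=\cO_U$. Let $a_j\in\mathcal{E}_j$ be the image of $\theta^j(1)$, so that $a_j=\theta^ja_0$ and $a_{r+1}=0$. Since $a_0$ has type $(r,0)$, all the $a_j$ lie in the Hodge bundles of the primitive cohomology. Let $u_j=\|a_j\|^2$ in the Hodge metric. The form $a_0$ is an $m$-th root of the pull-back of $\sigma$, so $u_0$ is a positive constant multiple of $u$.

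Each $u_j$ grows at most like a power of $\big|\log|z-z_i|\big|$ near a point $z_i\in\Sigma$. To see this, make a base change $z-z_i=\zeta^l$ and take a semistable model $q':\cZ'\to U'$ dominating the pull-back of $\cZ$ \cite{KKMS}. Relative forms on $\cX$ pull back to relative logarithmic forms on $\cZ'$. As $\theta^j(1)$ is holomorphic at $z_i$, the section $a_j$ extends holomorphically to $R^jq'_*\Omega^{r-j}_{\cZ'/U'}(\log q'^{-1}(0))$. This bundle is a Hodge graded piece of the canonical extension \cite{Ste}, and the Hodge norms of its holomorphic sections have at most logarithmic growth \cite{Sch}.

\smallskip
\emph{Step 2: a Schwarz lemma.} For a holomorphic section $a$ of a Hodge bundle with Chern connection $\nabla$, Griffiths' curvature formula \cite[Lemma 7.18]{Sch} gives
\[
L\|a\|^2=\|\nabla_{\partial/\partial z}a\|^2+\|\theta^*a\|^2-\|\theta a\|^2 .
\]
For $j\ge1$ we have $\|\theta^*a_j\|\,\|a_{j-1}\|\ge|\langle a_j,\theta a_{j-1}\rangle|=u_j$. Therefore, outside $\Sigma$,
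\begin{equation}\label{eq-toda}
Lu_0\ge-u_1,\qquad
L\log u_j\ge\frac{u_j}{u_{j-1}}-\frac{u_{j+1}}{u_j}\quad\text{where }u_j>0\quad(1\le j\le r).
\end{equation}

Take any closed disc in $U$, and translate it to be $|z|\le R$. Scale $\sigma$ so that the supremum of $u_0$ on it is $1$. Put
\[
H=\max_{1\le j\le r}(j!\,u_j)^{1/j},\qquad k=r^2(r+1),\qquad Q=\frac{2kR^2}{(R^2-|z|^2)^2},
\]
so that $L\log Q=Q/k$. We claim that $H\le Q$, and may assume $H\not\equiv0$. At a point where $H>0$ and the index $j$ gives the maximum, we have $u_{j\pm1}\le H^{j\pm1}/(j\pm1)!$. There \eqref{eq-toda} yields
\begin{equation}\label{eq-H}
L\log(j!\,u_j)^{1/j}\ge\frac1j\Big(\frac Hj-\frac H{j+1}\Big)\ge\frac Hk .
\end{equation}
For $\eps>0$ consider
\[
\log\frac HQ+\eps\sum_{z_i\in\Sigma,\ |z_i|\le R}\log\frac{|z-z_i|}{2R}.
\]
By Step 1 it tends to $-\infty$ at $\Sigma$ and at the boundary circle, so it has a maximum elsewhere. That point is still a maximum if $H$ is replaced by the term $(j!\,u_j)^{1/j}$ which equals it there. Applying $L$ and \eqref{eq-H} gives $H\le Q$ at that point. Hence the function is everywhere nonpositive, and the claim follows as $\eps\to0$.

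In particular $u_1\le Q\le4k/R^2$ for $|z|\le R/2$. Undoing the scaling and using \eqref{eq-toda}, we conclude that
\begin{equation}\label{eq-sub}
u(z)+\frac{4k}{R^2}\Big(\max_{|z'|\le R}u(z')\Big)|z|^2\quad\text{is subharmonic on }|z|<R/2 .
\end{equation}
This holds first outside $\Sigma$, and then across $\Sigma$ by continuity.

\smallskip
\emph{Step 3: removing the supremum.} We may assume that $\Delta$ is the unit disc. Let $z_1$ maximize $(1-|z|)^2u(z)$, and let $R=(1-|z_1|)/2$. Then $u\le4u(z_1)$ on $|z-z_1|\le R$. Apply \eqref{eq-sub} to this disc, and average over $|z-z_1|\le\tau R$, where $\tau^2=1/(32k)$. We obtain
\[
u(z_1)\le\frac1{\pi\tau^2R^2}\int_\Delta u+\frac12u(z_1).
\]
Thus $u(0)\le4R^2u(z_1)\le\frac{8}{\pi\tau^2}\int_\Delta u$.
\end{proof}

\subsection{Relating thresholds to the jacobian curve}

We now show that a threshold smaller than one forces a branch of the jacobian curve of $(F,G)$ with a prescribed quotient.

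\begin{thm}\label{thm-arc}
Let $F,G,h$ be nonzero polynomials with $F(O)=G(O)=0$, and let $\varphi=h^{1/m}$ and $D=\deg F$. Assume that $\deg G\le D$, that $\deg h\le m(D-n-1)$, and that the projective hypersurface defined by $F$ is smooth outside $O$. Suppose that $\lambda=\lambda_\varphi(F)<1$. Fix a log resolution of $FGh$ near $O$, and let $\kappa$ be the largest quotient $w(G)/w(F)$ among its components $w$ which compute $\lambda$.

If $\kappa<1$, then there is a holomorphic arc $(\gamma,t):(\C,0)\to(\C^n\times\C,(O,0))$, with $t\not\equiv0$, such that
\[
(\partial_iF)\circ\gamma=-t\cdot(\partial_iG)\circ\gamma\quad(1\le i\le n),\qquad
\ord t=\Big(\frac1\kappa-1\Big)\ord_\gamma G .
\]
\end{thm}

\begin{proof}
A divisor computing $\lambda$ has $A(w)<w(F)$. So $F$ is singular at $O$, and these divisors lie over $O$. Hence $\kappa>0$, and $c_0=1-\kappa$ lies in $(0,1)$.

\smallskip
\emph{Step 1: a smooth family.} Let $X_{s,t}\subset\mathbb{P}^n$ be the hypersurface of degree $D$ given by $F+tG=s$. For small $(s,t)$ its singular points are close to $O$. They lie on the germ $\Gamma=\{(x,t):dF+t\,dG=0\text{ at }x\}$, which meets $t=0$ only at the origin and is therefore a curve.

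Along a branch of $\Gamma$, the function $s=F+tG$ satisfies $ds=G\,dt$. So either $s\equiv0$ or $\ord s=\ord t+\ord G$. The theorem thus asserts that some branch with $s\not\equiv0$ has $\ord t/\ord s=c_0$. Suppose this is false. Then there is $b$, with $0<4b<c_0$, such that for all small $\eps>0$
\begin{equation}\label{eq-smooth}
X_{s,t}\text{ is smooth whenever }\ \eps/2\le|s|\le\eps\ \text{ and }\ \eps^{c_0+4b}\le|t|\le\eps^{c_0-4b}.
\end{equation}

By adjunction and the bound on $\deg h$,
\[
\sigma=h\cdot\Big(\frac{dx_1\wedge\dots\wedge dx_n}{d(F+tG)}\Big)^{\otimes m}
\]
is a holomorphic $m$-canonical form on the smooth locus of $X_{s,t}$, including the points at infinity. It depends holomorphically on $(s,t)$. Let $u(s,t)=\int_{X_{s,t}}|\sigma|^{2/m}$.

Choose $\eta$ with $0<\eta<\min\{\lambda,1-\lambda\}$, so small that
\begin{equation}\label{eq-eta}
A(w)+w(\varphi)\ge\lambda\,w(F)+\eta\,\big(w(G)-\kappa\,w(F)\big)
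\end{equation}
for all components $w$ of the resolution, with strict inequality for those not computing $\lambda$. This is possible by the definition of $\kappa$. For $|c-c_0|\le2b$ define
\[
W_\eps(c)=\int_{\eps/2\le|s|\le\eps}\ \int_{\eps^c/2\le|t|\le\eps^c}u(s,t)\,|t|^{\eta-2},
\]
both integrals being with respect to area.

Fix $s$ and use $z=\log t$ as coordinate on the universal cover of the annulus in \eqref{eq-smooth}. The area element of $z$ is $|t|^{-2}$ times that of $t$, and $u(s,t)|t|^\eta$ is the fibre integral associated with the form $e^{m\eta z/2}\sigma$. Apply Proposition \ref{pro-mean} on discs of radius $b\,|\log\eps|$, and integrate over their centres and over $s$. This gives
\begin{equation}\label{eq-Wmean}
W_\eps(c)\le\frac{2C_{n-1}}{b}\int_{c-b}^{c+b}W_\eps(c')\,dc'\qquad\text{for }|c-c_0|\le b .
\end{equation}
We shall contradict this by showing that $W_\eps$ concentrates at $c_0$.

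\smallskip
\emph{Step 2: an upper bound.} By the coarea formula,
\begin{equation}\label{eq-coarea}
W_\eps(c)\asymp\eps^{\eta c}\int_{\C^n}|\varphi|^2\chi ,
\end{equation}
where $\chi(x)$ is the proportion of the annulus $\eps^c/2\le|t|\le\eps^c$ on which $\eps/2\le|F(x)+tG(x)|\le\eps$. Fix a small ball around $O$. The part of the integral outside it is $O(\eps^2)$, because there the projective family is smooth also at $s=t=0$.

Inside the ball put $M=\max\{\eps,|F|,\eps^c|G|\}$. Then $\chi\le C\eps^2/M^2$ for an absolute constant $C$. This is clear if $M\le2\eps$. If $M>2\eps$ and $\chi>0$, then $\eps^c|G|\ge M/2$, and the relevant $t$ lie in a disc of radius $\eps/|G|\le2\eps^{1+c}/M$. Consequently, for $\alpha,\beta\ge0$ with $\alpha+\beta\le1$,
\[
\chi\le C\,\eps^{2\alpha+2\beta(1-c)}\,|F|^{-2\alpha}|G|^{-2\beta}.
\]
Let $\eta<\lambda'<\lambda$. Take $(\alpha,\beta)=(\lambda',0)$ if $c\ge c_0$, and $(\alpha,\beta)=(\lambda'-\eta\kappa,\eta)$ if $c<c_0$. In both cases \eqref{eq-int} holds, in the second one by \eqref{eq-eta}. The term $O(\eps^2)$ is absorbed, and we obtain
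\begin{equation}\label{eq-upper}
W_\eps(c)\le C_{\lambda'}\,\eps^{\,2\lambda'+\eta c_0+\eta|c-c_0|}\qquad\text{uniformly for }|c-c_0|\le2b .
\end{equation}

\smallskip
\emph{Step 3: a lower bound.} Let $v$ compute $\lambda$, with $v(G)=\kappa\,v(F)$. Near a general point of $E_v$ choose the equation $e$ of $E_v$ so that $F=e^{v(F)}$, and consider the region $0.6\,\eps\le|F|\le0.9\,\eps$. By \eqref{eq-vol}, the integral of $|\varphi|^2$ over it has order $\eps^{2\lambda}$, and $|G|\asymp\eps^\kappa$ on it. If $c>c_0$ is fixed, then $|tG|=O(\eps^{c+\kappa})=o(\eps)$, so $\chi=1$ on this region for small $\eps$. By \eqref{eq-coarea}, there is $C'>0$ with
\begin{equation}\label{eq-lower}
W_\eps(c)\ge C'\eps^{\,2\lambda+\eta c}\qquad\text{for each fixed }c\in(c_0,c_0+2b]\text{ and all small }\eps .
\end{equation}

Let $S_\eps$ be the maximum of $W_\eps$ on $[c_0-2b,c_0+2b]$, attained at $c_\eps$. By \eqref{eq-upper} and \eqref{eq-lower}, $S_\eps=\eps^{2\lambda+\eta c_0+o(1)}$. Using \eqref{eq-upper} again, $c_\eps\to c_0$, and $W_\eps(c)/S_\eps\to0$ for every $c\ne c_0$. Now \eqref{eq-Wmean} at $c_\eps$ gives
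\[
1\le\frac{2C_{n-1}}{b}\int_{c_0-2b}^{c_0+2b}\frac{W_\eps(c)}{S_\eps}\,dc .
\]
The right side tends to $0$ by dominated convergence, a contradiction.
\end{proof}

\section{Recovering the log canonical modification from the base ideal}\label{s-rec}

To apply Theorem \ref{thm-arc}, we replace $f$ by a polynomial with an isolated singularity while keeping control of the base ideal. Below, ``general'' means outside a set of measure zero.

\begin{lem}\label{lem-approx}
Let $D\ge N>\ord_O f$. Let $F$ be a general polynomial of degree at most $D$ in $\fa=(f)+\fm^N$. Then $F$ has degree $D$, the projective hypersurface it defines is smooth outside $O$, and $\bJ(F)$ has the same integral closure as $\fc=\bJ+\fm^{N-1}$.
\end{lem}

\begin{proof}
The linear system contains all monomials of degrees $N,\dots,D$. So $O$ is its only base point in $\mathbb{P}^n$, and Bertini's theorem gives the smoothness.

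Write $F=af+g$ with $a\in\cO$ and $g\in\fm^N$. For general $F$ the factor $a$ is a unit. Since $f\in\overline{\fm\bJ}$, we have $\bJ(F)\subset\overline{\fc}$. Take a log resolution of $\fm\fc$, and let $Z$ be its fibre over $O$, which has dimension $n-1$. For $z\in Z$ let $e$ be a local generator of the pull-back of $\fc$. We must show that the vector $V_z(F)=\big((\partial_iF/e)(z)\big)_i\in\C^n$ is nonzero for all $z\in Z$.

If $\fm^{N-1}$ does not generate $\fc$ at $z$, then $f/e$ and all $\partial_ig/e$ vanish at $z$, while some $\partial_if/e$ does not. So $V_z(F)\ne0$.

Suppose that $\fm^{N-1}$ generates $\fc$ at $z$, and let $[x]\in\mathbb{P}^{n-1}$ be the image of $z$ in the blow-up of $O$. For a form $g$ of degree $N$, the vector $V_z(g)$ is a fixed nonzero multiple of the gradient of $g$ at $x$, which is arbitrary. So $V_z(F)=0$ imposes $n$ independent linear conditions on $F$. Since $\dim Z<n$, a general $F$ satisfies them at no such $z$.
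\end{proof}

The following \emph{polynomial data} will be used twice. Suppose we are given a weight $\varphi=h^{1/m}$ and a divisor $v$ over $O$ such that
\[
\lambda_v:=\frac{A(v)+v(\varphi)}{v(f)}<1 .
\]
Fix $N>v(f)$ and define $\fa$ and $\fc$ as in Lemma \ref{lem-approx}, so that $v(\fa)=v(f)$. Let $h'$ be a polynomial with $h-h'\in\fm^M$, where $M>\max\{v(h),mN\}$, and put $\varphi'=(h')^{1/m}$. Then $v(\varphi')=v(\varphi)$, and for every divisor $w$
\begin{equation}\label{eq-trunc}
A(w)+w(\varphi')\ge\min\{A(w)+w(\varphi),\ N\,w(\fm)\}.
\end{equation}
Choose $D\ge N$ with $\deg h'\le m(D-n-1)$. Let $\fb\subset\fm$ be an ideal containing $\fm^N$, generated by a vector space of polynomials of degree at most $D$. Fix a log resolution of $\fa\,\fb\,\fm\cdot(h')$ on which $v$ appears. Finally, take a general $F$ as in Lemma \ref{lem-approx}, and a general $G$ in the space generating $\fb$.

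By Bertini's theorem the resolution is also a log resolution of $FGh'$, and its components over $O$ satisfy
\begin{equation}\label{eq-general}
w(F)=w(\fa),\qquad w(G)=w(\fb).
\end{equation}
In particular $\lambda_{\varphi'}(F)\le\lambda_v<1$, and the divisors computing $\lambda_{\varphi'}(F)$ lie over $O$. So Theorem \ref{thm-arc} applies to $F,G,h'$ as soon as $\kappa<1$.

\subsection{Recovering rupture divisors}

\begin{thm}\label{thm-thresholds}
For every weight $\varphi$,
\[
\min\{1,\lambda_\varphi(f)\}=\min\{1,\lambda_\varphi(\bP)\}.
\]
\end{thm}

\begin{proof}
Since $f\in\bP$, we have $\lambda_\varphi(f)\le\lambda_\varphi(\bP)$. Put $\lambda^*=\min\{1,\lambda_\varphi(\bP)\}$ and suppose that $\lambda_\varphi(f)<\lambda^*$. Choose $v$ over $O$ with $\lambda_v<\lambda^*$, and form the polynomial data with $\fb=\bP+\fm^N$.

Let $w$ be a component of the resolution computing $\lambda_{\varphi'}(F)$. By \eqref{eq-trunc} and \eqref{eq-general},
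\[
\lambda_v\,w(F)\ \ge\ A(w)+w(\varphi')\ \ge\ \min\{\lambda^*w(\bP),\,N\,w(\fm)\}\ \ge\ \lambda^*\,w(G).
\]
Hence $\kappa\le\lambda_v/\lambda^*<1$. Theorem \ref{thm-arc} gives a nonconstant arc $\gamma$ and a function $t$ with $\ord t>0$ such that
\[
\ord_\gamma\bJ(F)=\ord t+\ord_\gamma\bJ(G).
\]
The definition of $\bP$ gives $\bJ(G)\subset\overline{\bJ}+\fm^{N-1}\subset\overline{\fc}$, and $\overline{\fc}=\overline{\bJ(F)}$ by Lemma \ref{lem-approx}. Thus $\ord_\gamma\bJ(G)\ge\ord_\gamma\bJ(F)$. The latter number is finite because $\fc$ is $\fm$-primary, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
By Theorem \ref{thm-thresholds}, $\lambda_\varphi(f)\ge1$ if and only if $\lambda_\varphi(\bP)\ge1$. Hence $\cR_m(f)=\cR_m(\bP)$ for all $m$, and we conclude by \eqref{eq-proj}.
\end{proof}

The case $m=1$ of Theorem \ref{thm-thresholds} has the following meaning.

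\begin{cor}
For $0<\lambda<1$ the multiplier ideals $\mathcal{J}(f^\lambda)$ and $\mathcal{J}(\bP^\lambda)$ coincide.
\end{cor}

We next relate the rupture divisors to the dicritical ones.

\begin{pro}\label{pro-polar}
The invariant quotient of a rupture divisor $v$ over $O$ is a polar invariant of $\xi$.
\end{pro}

\begin{proof}
Take $\varphi$ as in Lemma \ref{lem-peak}, so that $\lambda_v=\lambda_\varphi(f)<1$. Form the polynomial data with $\fb=\fm$ and $G$ a general linear form. Let $w\ne v$ be a component of the resolution over $O$. Then
\[
A(w)+w(\varphi)>\lambda_v\,w(f)\ge\lambda_v\,w(\fa)\qquad\text{and}\qquad N\,w(\fm)\ge w(\fa)>\lambda_v\,w(\fa).
\]
By \eqref{eq-trunc} and \eqref{eq-general}, $v$ is the only component computing $\lambda_{\varphi'}(F)$. So $\kappa=v(\fm)/v(f)\le1/2$.

The arc $\gamma$ of Theorem \ref{thm-arc} lies on the polar curve $dF\wedge dG=0$, and $\ord_\gamma\bJ(F)=\ord t=(1/\kappa-1)\ord_\gamma G$. By Proposition \ref{pro-teissier} and Lemma \ref{lem-approx}, there is a Rees valuation $d$ of $\fc=\bJ+\fm^{N-1}$ with
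\[
\frac{d(\fc)}{d(\fm)}=\frac{v(f)}{v(\fm)}-1<N-1 .
\]
Thus $d(\fc)=d(\bJ)<d(\fm^{N-1})$. In the generically finite map defined on $E_d$ by the generators of $\fc$, the coordinates coming from $\fm^{N-1}$ therefore vanish. So $[\partial_1f:\dots:\partial_nf]$ is generically finite on $E_d$, and $d$ is dicritical.
\end{proof}

\subsection{Recovering values}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Take $\varphi$ as in Lemma \ref{lem-peak}. By Theorem \ref{thm-thresholds}, $\lambda_\varphi(\bP)=\lambda_\varphi(f)$. Call this number $\lambda$, and let $w$ compute $\lambda_\varphi(\bP)$. Then
\[
A(w)+w(\varphi)=\lambda\,w(\bP)\le\lambda\,w(f)\le A(w)+w(\varphi).
\]
So $w$ computes $\lambda_\varphi(f)$, which forces $w=v$, and $v(\bP)=v(f)$.
\end{proof}

Once a rupture divisor over $O$ is known, its value can also be read directly from $\bJ$. Together with Proposition \ref{pro-polar}, the next result proves Theorem \ref{thm-main}(3).

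\begin{pro}\label{pro-value}
If $v$ is a rupture divisor over $O$, then $v(f)=v(\bJ)+\delta(v)$.
\end{pro}

\begin{proof}
Write $\delta=\delta(v)$. By definition $v(f)\le v(\bJ)+\delta$. Suppose the inequality is strict. After renumbering the coordinates, there is a nonzero $g$ with $v(\partial_1g)=v(g)-\delta$. As $v$ lies over $O$, we may truncate $g$ and assume it is a polynomial. Our assumption gives
\begin{equation}\label{eq-der}
v(\partial_1^kf)\ge v(f)+1-k\delta\qquad\text{for all }k\ge1 .
\end{equation}
Take $\varphi$ as in Lemma \ref{lem-peak}, put $\lambda=\lambda_\varphi(f)$, and let $\Omega_\eps$ be as in \eqref{eq-vol}. Set $k_0=2v(f)$ and $\rho=\eps^{\delta-1/k_0}$, and let $e_1$ be the first coordinate vector. Taylor's formula, with remainder of order $k_0$, and \eqref{eq-der} show that
\[
|f(x+\zeta e_1)|\le C\eps^{v(f)}\qquad\text{for }x\in\Omega_\eps,\ |\zeta|\le\rho .
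\]

Every complex line parallel to $e_1$ meets $\Omega_\eps$ in a set of area $O(\eps^{2\delta})$, uniformly in the line. Indeed, $g$ maps this set at most $(\deg g)$-to-one into a disc of radius $O(\eps^{v(g)})$, and $|\partial_1g|\asymp\eps^{v(g)-\delta}$ on it. Since $|\varphi|^2$ is plurisubharmonic, Fubini's theorem gives
\[
\pi\rho^2\int_{\Omega_\eps}|\varphi|^2
\le\int_{x\in\Omega_\eps}\int_{|\zeta|\le\rho}|\varphi(x+\zeta e_1)|^2
\le C'\eps^{2\delta}\int_{\{|f|\le C\eps^{v(f)}\}}|\varphi|^2 ,
\]
the last integral being taken in a fixed small neighbourhood of $O$. By \eqref{eq-int}, that integral is $O(\eps^{2\lambda'v(f)})$ for every $0<\lambda'<\lambda$. By \eqref{eq-vol}, the left side has order $\eps^{2\delta-2/k_0+2\lambda v(f)}$. This is a contradiction for $\lambda'$ close to $\lambda$ and $\eps$ small.
\end{proof}

\begin{rmk}
Let $n=2$. The identity $dx\wedge dg=(\partial g/\partial y)\,dx\wedge dy$, in general linear coordinates, gives $\delta(v)=A(v)-v(\fm)$. If $v$ is the divisor of the infinitely near point $q$, then $v(\bJ)+\delta(v)$ and $v(\fm)$ are the numbers $m_q$ and $n_q$ of \cite{AG}. The equation in Theorem \ref{thm-main}(3) becomes $m_q/n_q=I_\xi(d)$, which is the one solved by their algorithm.
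\end{rmk}

\subsection{The algorithm}

\begin{alg}\label{alg}
Given the base ideal $\overline{\bJ}$, the following steps produce the log canonical modification of $(X,\xi)$ and the values of $\xi$ at its rupture divisors.
\begin{enumerate}
\item Compute $\bP$. If $\fm^k\subset\overline{\bJ}$ for some $k$, this is a finite linear system in $\fm/\fm^{k+1}$.
\item Take a log resolution of $\bP$. The ideal $\cR_m(\bP)$ is defined by the conditions $w(h)\ge m(w(\bP)-A(w))$ for its finitely many exceptional divisors $w$.
\item For $m=1,2,\dots$, let $Y_m$ be the normalized blow-up of $\cR_m(\bP)$, and put $B_m=\sum_v(v(\bP)-A(v))E_v$, the sum being over the exceptional divisors of $Y_m$. Stop when both of the following hold:
\begin{itemize}
\item $-B_m$ is $\mathbb{Q}$-Cartier and ample over $X$;
\item $w(B_m)\ge w(\bP)-A(w)$ for the exceptional divisors $w$ of a log resolution of $\bP$ dominating $Y_m$.
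\end{itemize}
\item Return $Y_m$, and the value $v(\bP)$ for each of its exceptional divisors $v$.
\end{enumerate}
\end{alg}

The description in step (2) holds for any log resolution of $\bP$, because a reduced normal crossing divisor is log canonical. If the test in step (3) is passed, then $\cR_k(\bP)$ is the direct image of $\cO_{Y_m}(-kB_m)$ for every $k$. Hence $Y_m=Y$ by Theorem \ref{thm-main}(1), and the values are correct by Theorem \ref{thm-main}(2). Conversely, for $m$ large and divisible we have $Y_m=Y$ and $B_m=B$. The test is then passed, by \eqref{eq-AY} and because $w(f)\ge w(\bP)$. So the procedure stops.

\begin{cor}
Two reduced singular hypersurface germs at $O$ whose polars have the same base ideal have the same log canonical modification, and the same value at each rupture divisor. For $n=2$ they have the same weighted cluster of singular points, which is constructed by Algorithm \ref{alg} and Lemma \ref{lem-plane}.
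\end{cor}

For nodes, which Lemma \ref{lem-plane} leaves aside, $\overline{\bJ}=\fm$ and the cluster is $O$ with multiplicity two.

\subsection{Examples}

We first illustrate the formulas. The other two examples show which features of the planar theory fail for surfaces.

\begin{exam}
Let $2\le a_1\le\dots\le a_n$ with $\sum1/a_i<1$. Suppose that $\overline{\bJ}$ is the integral closure of $(x_1^{a_1-1},\dots,x_n^{a_n-1})$. Then $\bP$ is a monomial ideal containing each $x_i^{a_i}$. If $x^k\in\bP$ and $i$ is the least index with $k_i>0$, the condition $\partial_ix^k\in\overline{\bJ}$ gives $\sum_jk_j/(a_j-1)\ge a_i/(a_i-1)$, and hence $\sum_jk_j/a_j\ge1$. So $\bP$ has the same integral closure as $(x_1^{a_1},\dots,x_n^{a_n})$.

The modification is the weighted blow-up with weights $v(x_i)=a/a_i$, where $a=\operatorname{lcm}(a_1,\dots,a_n)$, and the value is $v(\bP)=a$. In agreement with Theorem \ref{thm-main}(3), $v(\bJ)=a-a/a_1$ and $\delta(v)=a/a_1$. The only dicritical divisor has weights proportional to $1/(a_i-1)$, and its polar invariant is $a_n=v(f)/v(\fm)$.
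\end{exam}

\begin{exam}\label{ex-move}
Let $f=z^2+g(x,y)$, where $g$ is a cubic form without multiple factors. The base ideal is $(z)+(x,y)^2$, whatever $g$ is. After blowing up $O$, the strict transform is singular exactly at the three points $z=g=0$ of the exceptional plane, and these move with $g$. So for $n=3$ the base ideal does not determine the infinitely near singular points.
\end{exam}

\begin{exam}\label{ex-similar}
Let $C:g(x,y,z)=0$ be a plane quartic whose only singularities are three nodes, none of them on $x=0$, and let $f=g+x^5$. In the chart $y=xy'$, $z=xz'$ of the blow-up of $O$, write $g=x^4g'(y',z')$. The strict transform of $\xi$ is $g'+x=0$, and the pull-back of $\bJ$ is
\[
x^3\,\Big(\frac{\partial g'}{\partial y'},\ \frac{\partial g'}{\partial z'},\ 4g'+5x\Big).
\]
The second factor is the maximal ideal at each node of $C$, and there are no other base points on the exceptional plane. So the polars have a finite weighted cluster of base points: $O$ with multiplicity $3$, and three points in its first neighbourhood with multiplicity $1$. All these clusters are similar.

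The strict transform of $\xi$ is smooth and has exceptional curve $C$. Hence the link of $\xi$ has first Betti number $b_1(C)$. This is $3$ if $C$ is irreducible, and $4$ if $C$ is the union of a smooth cubic and a transverse line. So for $n=3$ the similarity class of the weighted cluster of base points does not determine the topological type. Nor does it determine the combinatorics of the pair $(Y,E+\tilde\xi)$. In both cases $Y$ is the blow-up of $O$, by inversion of adjunction on the exceptional plane, and $E\cap\tilde\xi=C$ has one component in the first case and two in the second.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AG} M. Alberich-Carrami\~nana and V. Gonz\'alez-Alonso, \emph{Determining plane curve singularities from its polars}, arXiv:1209.1259.

\bibitem{Cas} E. Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

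\bibitem{CKM} R. Cluckers, J. Koll\'ar and M. Musta\c{t}\u{a}, \emph{The log canonical threshold and rational singularities}, arXiv:2202.08425.

\bibitem{Deng} Y. Deng, \emph{On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties}, J. Eur. Math. Soc. 24 (2022).

\bibitem{Fuj} O. Fujino, \emph{On finiteness of relative log pluricanonical representations}, arXiv:2506.00760.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Kim} D. Kim, \emph{On a question of Teissier}, arXiv:2010.06527.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LMW} L\^e D. T., F. Michel and C. Weber, \emph{Courbes polaires et topologie des courbes planes}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 141--169.

\bibitem{Mau} H. Maugendre, \emph{Discriminant of a germ $\Phi:(\C^2,0)\to(\C^2,0)$ and Seifert fibred manifolds}, J. London Math. Soc. 59 (1999).

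\bibitem{Mer} M. Merle, \emph{Invariants polaires des courbes planes}, Invent. Math. 41 (1977), 103--111.

\bibitem{Mus} M. Musta\c{t}\u{a}, \emph{On some invariants of hypersurface singularities}, arXiv:2603.15579.

\bibitem{OX} Y. Odaka and C. Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. 19 (2012), 325--334.

\bibitem{Par} A. Parusi\'nski, \emph{Topological triviality of $\mu$-constant deformations of type $f(x)+tg(x)$}, Bull. London Math. Soc. 31 (1999).

\bibitem{Pel} R. Pellikaan, \emph{Finite determinacy of functions with non-isolated singularities}, Proc. London Math. Soc. 57 (1988).

\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{Ste} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.

\bibitem{Tei} B. Teissier, \emph{Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces}, Invent. Math. 40 (1977), 267--292.

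\bibitem{TY} W.-K. To and S.-K. Yeung, \emph{Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of Math. 181 (2015), 547--586.

\bibitem{Var} A. N. Varchenko, \emph{The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$}, Funct. Anal. Appl. 16 (1982).

\bibitem{VZ} E. Viehweg and K. Zuo, \emph{On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds}, Duke Math. J. 118 (2003), 103--150.

\end{thebibliography}

\end{document}
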